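# Meromorphic Solutions of Difference Equations over Zariski-dense Subgroups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected complex linear-algebraic group, $G'$ its commutator group, and $\Gamma$ a Zariski-dense subgroup, acting on functions by $R_\gamma f(g)=f(g\gamma)$. For reductive $G$, Barth and Otte [2] proved $\mathcal O(G)^\Gamma=\mathbb C$. Winkelmann [16] asked whether the following conditions are equivalent in general:

(i) $G/G'$ is reductive.

(ii) $\mathcal O(G)^\Gamma=\mathbb C$ for all Zariski-dense $\Gamma$.

He observed that (ii) implies (i), and proved the converse when $G$ is solvable or the semisimple elements are dense in $G'$. For semisimple $G$, invariant meromorphic functions, hypersurfaces and plurisubharmonic functions are treated in [1], [9] and [3]. These results do not cover Margulis' free subgroups [11] of $SL_2(\mathbb C)\ltimes\mathbb C^3$. The related Kähler problem for those groups is raised in [7].

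We will deduce the equivalence from a theorem in which invariance is replaced by an arbitrary system of linear difference equations with rational coefficients. Call a meromorphic function $f$ on $G$ *holonomic* (for $\Gamma$) if the translates $R_\gamma f$ span a finite-dimensional vector space over the field $\mathbb C(G)$ of rational functions. Equivalently, $f$ is a component of a meromorphic solution $F$ of a system
$$R_\gamma F=M_\gamma F,\qquad M_\gamma\in GL_p(\mathbb C(G)),\quad\gamma\in\Gamma.\tag{1}$$

**Theorem 1.** *For a connected complex linear-algebraic group $G$ the following are equivalent.*

*(a) $G=G'$.*

*(b) For every Zariski-dense $\Gamma$, every holonomic meromorphic function on $G$ is rational.*

*(c) For every Zariski-dense $\Gamma$, every invariant holomorphic section of a $\Gamma$-equivariant algebraic vector bundle on $G$ is algebraic.*

**Theorem 2.** *Let $G$ be any connected complex linear-algebraic group and $P$ the last term of its derived series. A function which is holonomic for a Zariski-dense subgroup is rational on almost every coset of $P$. Moreover, (i) and (ii) are equivalent.*

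There is no hypothesis on the unipotent radical, on discreteness of $\Gamma$, or on the growth of the solution. In one variable, Bézivin and Boutabaa [4] and Schäfke and Singer [12] proved rationality theorems for pairs of commuting operators. The approach of [12] rests on a consistency relation between the two matrices. For a free group $\Gamma$ the matrices of the generators satisfy no such relation.

The proof separates the directions in which $\Gamma$ expands from those in which it does not. The former make up a normal subgroup $N$. A statement on holomorphically convex hulls in the cosets of $N$ (Sections 3 and 4) controls the poles and the growth of $F$ (Sections 5 and 6). If $F$ were transcendental along $N$, suitable translates would locally resemble more than $p$ distinct exponentials. On $G/N$ we use commutators of small elements of $\Gamma$ instead (Section 7). We conclude with Margulis' example.

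## 2. Auxiliary lemmata

Until the end of Section 7 we assume that **$G=G'$ is simply connected and $\Gamma$ is finitely generated**.

We fix an embedding $G\subset SL_m(\mathbb C)$ and write $\|g\|\ge1$ for the operator norm. A *polynomial* is a regular function. Its degree in the matrix entries is invariant under translations. Distances refer to a left-invariant Riemannian metric. The letters $C,c$ denote varying positive constants, and "psh" means plurisubharmonic.

We use the following standard facts [5], [8].

**(A)** Let $u_j$ be psh on a connected manifold, locally uniformly bounded above, and not tending locally uniformly to $-\infty$. Then a subsequence converges in $L^1_{loc}$, together with its first derivatives, to a psh function $u$. Along it, $\limsup\max_Eu_j\le\max_Eu$ for compact $E$.

**(B)** For a connected affine algebraic manifold $X$, let $\mathcal L_\lambda(X)$ be the set of psh functions $v\le\lambda\log^+\|x\|+O(1)$. These correspond to quasi-psh functions on a smooth projective compactification. Hence $\mathcal L_\lambda(X)$ is compact modulo constants. For a ball $B$ one has $v\le\sup_Bv+\lambda\log^+\|x\|+C$, uniformly in $v$. By the theorems of Siu [13] and Chow, the points where $v$ has Lelong number at least $\varepsilon>0$ form a proper algebraic subset.

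Given cocharacters $\tau_i:\mathbb C^*\to G$, put $\Theta(t)=\tau_1(t_1)\cdots\tau_k(t_k)$. For psh $u$, the maximum and the mean of $u\circ\Theta$ on $\{|t_i|=e^{r_i}\}$ are convex in $(r_1,\dots,r_k)$.

**Lemma 1.** *A connected linear-algebraic group $N=N'$ has cocharacters $\tau_1,\dots,\tau_k$, each with values in a simple factor of some Levi subgroup, such that the sets*
$$N[r]=\{\Theta(t):e^{-r}\le|t_i|\le e^r\}$$
*satisfy $n\in N[C(1+\log\|n\|)]$ for all $n\in N$. In particular, $n$ is a product of $O(1+\log\|n\|)$ elements of a fixed compact set.*

*Proof.* The tangent vectors of all such cocharacters span an ideal containing a Levi subalgebra. Since $N=N'$, they span $\mathfrak n$. Choose a basis among them. The associated product map is submersive over a dense Zariski-open set $O$, and $OO=N$.

List the chosen cocharacters twice. Then every point of $N$ has a preimage at which $\Theta$ is submersive. The semialgebraic function $n\mapsto\min\{e^r:n\in N[r]\}$ is therefore locally bounded, hence polynomially bounded. ∎

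Write $G=(L_1\times L_2)\ltimes U$, where $U$ is the unipotent radical and $L_1$ is the product of those simple factors in which the image of $\Gamma$ is unbounded. For each simple factor of $L_1$, some $\gamma\in\Gamma$ has an eigenvalue of modulus $\ne1$ on the Lie algebra of that factor. Indeed, by Burnside's theorem an irreducible matrix group with bounded traces is bounded.

Let $N=L_1\ltimes(N\cap U)$ be the normal closure of $L_1$. It is perfect and simply connected, and $H^2(N,\mathbb R)=0$. Its formation commutes with passage to quotients of $G$. Choose a maximal compact subgroup $K_2\subset L_2$ containing the image of $\Gamma$, and put
$$J=L_2\ltimes U^{L_1},\qquad A=K_2\ltimes U^{L_1},\qquad Z=\overline{N\Gamma}.$$
Here $U^{L_1}$ is the centralizer of $L_1$ in $U$, and the closure is taken in the usual topology. Then $J$ centralizes $L_1$, and $G=JN$ by complete reducibility. The group $A$ is amenable, and $Z\subset AN$. We write $dz$ for right Haar measure on $Z$.

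**Lemma 2.** *If $N\ne\{1\}$, then $N\cap B\Gamma$ has infinite Haar measure for every open neighbourhood $B$ of $1$ in $G$.*

*Proof.* If $B'B'\subset B$, this set contains $(N\cap B')(N\cap B'\Gamma)$. So it suffices to prove that $N\cap B\Gamma$ is unbounded, for $B$ small and symmetric.

Otherwise $\bar\Gamma\cap BN$ is bounded, and the homomorphism $\bar\Gamma\to AN/N$ is proper. Then $\bar\Gamma$ is amenable. It therefore fixes a probability measure on $\mathbb P(\mathfrak l)$, where $\mathfrak l$ is a simple factor of $\mathfrak l_1$. Since it acts unboundedly, Furstenberg's lemma [6] gives a subgroup of finite index preserving a proper subspace of $\mathfrak l$. This contradicts Zariski density. ∎

The next lemma is the Solovay–Kitaev argument; see [10] for perfect Lie groups.

**Lemma 3.** *Assume $N=\{1\}$. There are a closed connected real subgroup $H\subset G$ with $\mathfrak h+i\mathfrak h=\mathfrak g$ and a finite set $S\subset\Gamma\cap H$ with the following property. For $\varepsilon<1/2$, every point of the unit ball of $H$ is within $\varepsilon$ of a word in $S$ of length at most $C|\log\varepsilon|^C$, all of whose initial segments lie in a fixed compact set.*

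*Proof.* The group $\bar\Gamma\subset A$ is amenable, and so is the discrete group $\bar\Gamma/\bar\Gamma^0$. By Tits [15], a Zariski-dense subgroup of a simple group contains a non-abelian free group. Hence $\bar\Gamma^0$ has non-trivial image in each simple factor. The complex span of its Lie algebra is an ideal, and since $G=G'$ it equals $\mathfrak g$.

Let $H$ be the last term of the derived series of $\bar\Gamma^0$. It is perfect, hence closed, and $\mathfrak h$ still spans $\mathfrak g$. Taking iterated commutators in $\Gamma\cap\bar\Gamma^0$ shows that $\Gamma\cap H$ is dense in $H$.

The algebra $\mathfrak h$ has a basis of brackets. So an element at distance $\le\varepsilon$ from $1$ is, up to $O(\varepsilon^{3/2})$, a product of $\dim H$ commutators of elements at distance $O(\varepsilon^{1/2})$ from $1$. Replacing these elements by $\varepsilon$-approximations changes the product by $O(\varepsilon^{3/2})$.

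Thus approximation of the unit ball to within $\varepsilon$ by words of length $l$ yields approximation to within $C\varepsilon^{3/2}$ by words of length $(4\dim H+1)l$. Start with a sufficiently fine symmetric net $S$ and iterate. If the initial segments of the word for $x$ lie within $d(1,x)+b$ of $1$, one step increases $b$ by $O(\varepsilon^{1/2})$. These increments are summable. ∎

**Lemma 4.** *Let $B\subset\mathbb C^d$ be the unit ball and $f\not\equiv0$ holomorphic on $2B$, with $\int_{2B}|\nabla\log|f||\le\nu$. Then $\|\nabla\log|f|\|_{L^q(B)}\le C\nu$ for some $q=q(d)>1$.*

*Let $T\ge1$ and $\rho\le1/10$. For $z\in B$ outside a set of measure $C(\nu\rho^2+T^{-1/2})$, the function $f$ has no zero in $B(z,\rho)$, and the first and second derivatives of $\log f$ are bounded there by $T\nu$.*

*Proof.* On $\frac32B$, the function $u=\log|f|$ is the potential of a measure of mass $O(\nu)$ plus a harmonic function with derivatives $O(\nu)$. This gives the $L^q$ bound. The weak $(1,1)$ inequality of Calderón and Zygmund [14] gives $\int_{\frac32B}|\nabla^ju|^{1/2}\le C\nu^{1/2}$ for $j=1,2$, with derivatives taken off the zero set.

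The zero set has volume $O(\nu)$. By Lelong's lower volume bound, its $2\rho$-neighbourhood has measure $O(\nu\rho^2)$. Off the zero set, $|\nabla^j\log f|^{1/2}$ is subharmonic. Now apply the mean value inequality on $B(z,2\rho)$ and Chebyshev's inequality. ∎

## 3. Currents along the cosets of $N$

We call the cosets of $N$ *leaves*. A *leafwise form* is a smooth family of closed semipositive $(1,1)$-forms on the leaves. It is described by the functions $\omega(\xi,\bar\eta)$, where $\xi,\eta\in\mathfrak n$ are left-invariant holomorphic vector fields.

A *leafwise current* is a semipositive Hermitian form $\omega$ on $\mathfrak n$ with values in Radon measures on $G$, such that each smoothing
$$\omega_\chi(\xi,\bar\eta)(g)=\int\chi(yg^{-1})\,d\omega(\xi,\bar\eta)(y),\qquad 0\le\chi\in C_c^\infty(G),$$
is a leafwise form. Smoothing preserves $\Gamma$-invariance. There are two examples.

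- A hypersurface in $G$ defines a leafwise current, which vanishes only if the hypersurface is $N$-invariant.
- A locally bounded Borel function $w$ on $Z$ which agrees on each leaf almost everywhere with a psh function defines the current $\xi\bar\eta(w\,dz)$. Its smoothing has the potential $w_\chi(g)=\int\chi(zg^{-1})w(z)\,dz$.

Call a psh function $\varphi$ on $N$ *moderate* if, for every finite family of cocharacters of $N$, the mean of $\varphi\circ\Theta$ on $\{|t_i|=e^{r_i}\}$ is at most $C(1+|r|)$.

**Lemma 5.** *Let $\omega$ be a $\Gamma$-invariant leafwise current. If every $\omega_\chi|_N$ has a moderate potential, then $\omega=0$.*

*Proof.* The subspace $\mathfrak m=\{\xi:\omega(\xi,\bar\xi)=0\}$ is $\mathrm{Ad}\,\Gamma$-invariant, hence an ideal of $\mathfrak g$. Since $G=G'$, it belongs to a connected normal algebraic subgroup $M$. Suppose $k=\dim N/M>0$.

If $\chi$ is positive on a large enough compact set, the kernel of $\omega_\chi$ at $1$ is exactly $\mathfrak m$. Being closed, $\omega_\chi$ descends to $G/M$. There the density of $\omega_\chi^k$ in a right-invariant frame is $\Gamma$-invariant, and it is bounded below near $1$. Lemma 2 gives $\int_{N/M}\omega_\chi^k=\infty$.

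Choose $k$ cocharacters of $N$ whose tangent vectors span $\mathfrak n/\mathfrak m$. Their product map dominates $N/M$. So $T=\Theta^*\omega_\chi$ satisfies $\int_{(\mathbb C^*)^k}T^k=\infty$.

Let $\beta$ be the product Fubini–Study form on $(\mathbb P^1)^k$. The mass $\int T\wedge\beta^{k-1}$ is unchanged if the potential of $T$ is averaged over the compact torus. This average is a Lipschitz convex function of the $\log|t_i|$, so the mass is finite. By the Skoda–El Mir theorem [5], $T$ extends to a closed positive current on $(\mathbb P^1)^k$.

Hence $T\le C\beta+dd^c\psi$ with $\psi$ quasi-psh and smooth on $(\mathbb C^*)^k$. Therefore
$$\int_{(\mathbb C^*)^k}T^k\le\sup_j\int\big(C\beta+dd^c\max(\psi,-j)\big)^k=C^k\int\beta^k<\infty,$$
a contradiction. ∎

**Lemma 6.** *Let $Y\subset Z$ be a leaf and $u\in\mathcal L_\lambda(Y)$. If $u$ is bounded above on $Y\cap B\Gamma$ for some neighbourhood $B$ of $1$ in $Z$, then $u$ is constant.*

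*Proof.* Take a symmetric open neighbourhood $B'$ of $1$ with $B'^3\subset B$. Put
$$w(z)=\sup\big(\{0\}\cup\{u(bz\gamma):b\in B',\ \gamma\in\Gamma,\ bz\gamma\in Y\}\big).$$
This function is $\Gamma$-invariant and lower semicontinuous. On each leaf it is a supremum of psh functions.

For $b,z\in B'$ and $bz\gamma\in Y$, the functions $n\mapsto u(bzn\gamma)$ lie in $\mathcal L_\lambda(N)$ and are uniformly bounded above on $B'\cap N$. By (B), $w(zn)\le\lambda\log\|n\|+C$ for $z\in B'$. Since $Z=B'N\Gamma$, such a bound holds locally uniformly for $z\in Z$.

Thus $w_\chi(n)=\int\chi(z)w(zn)\,dz$ is moderate. By Lemma 5 it is pluriharmonic, and being non-negative it is constant. Fix $y\in Y$ and take $\chi|_Z\not\equiv0$ supported in $B'y$. Then $w_\chi(n)\ge c\,u(yn)$. So $u$ is bounded above, hence constant. ∎

For a compact set $E\subset G$, let $\widehat E$ be the union, over all leaves $Y$, of the holomorphically convex hulls of $E\cap Y$ in $Y$. This operation commutes with left and right translations. The leaves are Stein, so a function which is leafwise psh near $\widehat E$ has the same supremum on $\widehat E$ as on $E$. We consider the following property.

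**(H)** *There is a compact set $K\subset Z$ such that every compact set $K'\subset Z$ lies in $\widehat{KS}$ for some finite $S\subset\Gamma$.*

It suffices to find $K$ such that each point of $N$ lies in some $\widehat{KS}$. Indeed, let $B$ be a compact neighbourhood of $1$ in $Z$. The interiors of the sets $Bn\gamma$ cover $Z$, and so (H) holds with $BK$ in place of $K$.

**Lemma 7.** *If (H) holds, every $\Gamma$-invariant leafwise current vanishes.*

*Proof.* By Lemma 5 it suffices to show that an invariant leafwise form has a moderate potential on $N$. On each leaf it has a smooth potential $\varphi$, unique up to the real part of a holomorphic function.

Let $\mathcal R(r,z)$ be the mean of $\varphi(\Theta(t)z)$ over $\{|t_i|=e^{r_i}\}$. The difference $\psi(r,z)=\mathcal R(r,z)-\mathcal R(0,z)$ does not depend on the choice of $\varphi$. Hence it is $\Gamma$-invariant in $z$.

By the open mapping theorem for $dd^c$ on $N$, the potentials can be chosen uniformly bounded on any prescribed compact subset of $Z$. Since $\mathcal R(r,\cdot)$ is leafwise psh, (H) gives
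$$\sup_{K'}\psi(r,\cdot)\le\sup_K\psi(r,\cdot)+C(K'),$$
with a constant independent of $r$. For the last coordinate vector $\mathbf e_k$ we have
$$\psi((s\pm1)\mathbf e_k,z)=\psi(s\mathbf e_k,\tau_k(e^{\pm1})z)+\psi(\pm\mathbf e_k,z).$$
Therefore $\psi(s\mathbf e_k,z)\le C(1+|s|)$ for $s\in\mathbb Z$, locally uniformly in $z$.

Apply this to $\tau_1,\dots,\tau_i$ and average over $z=\tau_{i+1}(t_{i+1})\cdots\tau_k(t_k)$ with $|t_l|=1$. We find that $\mathcal R(\cdot,1)$ grows at most linearly on each coordinate axis. Convexity completes the proof. ∎

## 4. Hulls

This section is devoted to the following result.

**Proposition 1.** *Property (H) always holds. In particular, every $\Gamma$-invariant hypersurface is $N$-invariant.*

We use induction on $\dim(N\cap U)$.

**Lemma 8.** *Property (H) holds if $N=L_1$.*

*Proof.* Let $K_1\subset N$ be a maximal compact subgroup, $B$ a compact neighbourhood of $1$ in $Z$, and $\Lambda=N\cap B\Gamma$. Equip each non-trivial irreducible representation $\pi$ of $N$ with a $K_1$-invariant Hermitian norm. Let $|\pi|$ be the length of its highest weight. We claim that for each $R$ there is a finite set $E\subset\Lambda$ with
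$$\max_{s\in E}\|\pi(s)v\|\ge e^{R|\pi|}\|v\|\quad\text{for all }\pi,v.\tag{2}$$

Otherwise, exhaust a countable dense subset of $\Lambda$ by finite sets, and choose counterexamples $(\pi_j,v_j)$ with $\|v_j\|=1$. The psh functions $u_j(g)=|\pi_j|^{-1}\log\|\pi_j(g)v_j\|$ satisfy $|u_j(xg)-u_j(g)|\le Cd(1,x)$. A subsequence converges locally uniformly to a function $u$ of logarithmic growth, with $u(1)=0$ and $u\le R$ on $\Lambda$. By Lemma 6, $u=0$.

However, there is a fixed $x\in N$ with $\|\pi(x)\|\ge e^{|\pi|}\sqrt{\dim\pi}$ for all non-trivial $\pi$. Schur orthogonality gives $\int_{K_1}\|\pi(xk)v\|^2dk\ge\|\pi(x)\|^2/\dim\pi$ for unit vectors $v$. So $\max_{xK_1}u\ge1$. This contradiction proves (2).

Write a polynomial on $N$ as $h(g)=a_0+\sum_\pi\mathrm{tr}(\pi(g)a_\pi)$, and suppose $|h|\le1$ on $K_1E$. Orthogonality gives $|a_0|\le1$ and $\|\pi(s)a_\pi\|\le\sqrt{\dim\pi}$ for $s\in E$. By (2), $\|a_\pi\|\le e^{-R|\pi|}\sqrt{\dim\pi}$.

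For a given $g$ and large $R$, it follows that $|h(g)|\le C$ with $C$ independent of $h$. Applying this to the powers of $h$ yields $g\in\widehat{K_1E}$. As $K_1E\subset K_1BS$ for a finite $S\subset\Gamma$, (H) follows. ∎

Now assume $N\cap U\ne\{1\}$. Its center $V$ is a vector group, normal in $G$. Let $D_c$ be the closed ball of radius $c$ in $V$. By induction (H) holds for $G/V$. Choose a compact set $K\subset Z$ containing $1$ whose image is as in (H).

The map $G\to G/V$ has an algebraic section. The $V$-translates of this section are holomorphic and send leaves into leaves. Hence for every compact $K'\subset Z$ there are $c=c(K')$ and a finite $S\subset\Gamma$ with
$$K'\subset\widehat{D_cKS}.\tag{3}$$
By the *$V$-derivatives* of a function $w$ we mean the derivatives of $v\mapsto w(vz)$.

**Lemma 9.** *Let $w_j$ be locally bounded, $\Gamma$-invariant, leafwise psh Borel functions, defined on invariant open subsets of $Z$ which eventually contain every compact set. Assume they are smooth along $V$. Suppose that on each compact set their first $V$-derivatives are eventually bounded by one fixed constant, and their second $V$-derivatives tend uniformly to $0$.*

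*Then the first $V$-derivatives tend weakly to $0$.*

*Proof.* Put $W_j(z)=(w_j)_\chi(z)=\int\chi(b)w_j(bz)\,db$. By (3) and the Lipschitz bound, $\max_{K'}W_j\le\max_KW_j+C(K')$. By (A), $dd^cW_j$ has locally bounded mass on the leaf through a point where $W_j|_K$ is maximal.

That mass is a $\chi$-weighted integral of masses of $dd^cw_j$ on the translated leaves. Taking $\chi\ge1$ on large compact sets, we conclude that the leafwise currents of the $w_j$ have locally bounded mass.

Any weak limit of these currents is invariant and has $\mathfrak v$ in its kernel. Its smoothings descend to $G/V$, so it vanishes by Lemma 7. Thus for every $\chi$ the leafwise forms $dd^cW_j$ tend to $0$, locally uniformly with all derivatives.

Let $X_1,\dots,X_d$ be a basis of the right-invariant holomorphic vector fields along the leaves. Put $\alpha_j=(X_1W_j,\dots,X_dW_j)$. These maps are $\Gamma$-invariant. They are uniformly Lipschitz along $V$, since the derivatives $X_i$ can be put on $\chi$.

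On the leaves $\bar\partial\alpha_j\to0$. Solving $\bar\partial$ on large Stein domains, we see that on any compact set $\alpha_j$ differs by $o(1)$ from a leafwise holomorphic map. So (3), translated by a fixed $x\in N$, gives
$$\max_{xK'}|\alpha_j|\le\max_{xK}|\alpha_j|+C(K')\|\mathrm{Ad}\,x\|+o(1).\tag{4}$$

Suppose that along a subsequence $m_j=\max_K|\alpha_j|=|\alpha_j(y_j)|$ stays away from $0$. We may assume $y_j\to y$, and that $\alpha_j(ny_j)/m_j$ converges to $\alpha(ny)$, where $\alpha$ is holomorphic on $Ny$ and $|\alpha(y)|=1$.

By (4) and invariance, $\alpha$ is bounded on $Ny\cap K'\Gamma$ for every compact $K'$. Iterating (4) along a product as in Lemma 1 gives $|\alpha(ny)|\le C\|n\|^C$. Lemma 6, applied to $\log(1+|\alpha|^2)$, shows that $\alpha$ is constant.

Then $\lim\partial W_j/m_j$ is a non-zero closed right-invariant holomorphic $1$-form on the leaf. This is impossible since $N=N'$. Hence $\alpha_j(1)\to0$. In particular $\int\chi(b)(\partial_{\mathrm{Ad}(b)v}w_j)(b)\,db\to0$ for all $\chi$ and $v\in V$, which is the assertion. ∎

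*Proof of Proposition 1.* Suppose (H) fails. Exhaust $Z$ by relatively compact open sets $O_j$. Let $\Omega_j$ be the union of the hulls of the compact subsets of $O_j\Gamma$. Then $\Omega_j\ne Z$.

Using small left translations, one sees that $\Omega_j$ is open and that each of its compact subsets lies in a single such hull. Thus $\Omega_j$ is $\Gamma$-invariant and pseudoconvex on each leaf. Put
$$\delta_j(z)=\inf\{|v|:v\in V,\ vz\notin\Omega_j\},\qquad\rho_j=\min_K\delta_j.$$
The function $\delta_j$ is invariant, lower semicontinuous and $1$-Lipschitz along $V$. Moreover $-\log\delta_j$ is leafwise psh on $\Omega_j$. By (3), $\delta_j\ge\rho_j-c(K')$ on $K'$. In particular $\rho_j<\infty$, and clearly $\rho_j\to\infty$.

Choose $z_j\in K$ and $v_j\in V$ with $|v_j|=\rho_j$ and $v_jz_j\notin\Omega_j$. We may assume $z_j\to z_\infty$. Let $B$ be a compact neighbourhood of $1$ in $Z$ on which $\|\mathrm{Ad}(b)|_V-\mathrm{id}\|\le\frac1{10}$. Set
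$$\psi_j(z)=\max_{b\in B}\log^+\frac{\rho_j}{\delta_j(bz)}.$$
For $z$ in a fixed compact set and $j$ large, the following hold.

- $\psi_j(z)=o(1)$.
- The function $v\mapsto\psi_j(vz)$ is $3/\rho_j$-Lipschitz for $|v|\le\rho_j/2$.
- $\psi_j((v_j/4)z)\ge\log\frac54>\frac15$ for $z$ near $z_\infty$. For this take $b=z_jz^{-1}$.

Let $\eta$ be a smooth probability density supported in $D_{1/100}$. For $0\le s\le\frac14$ put
$$w_{j,s}(z)=\rho_j\int\psi_j\big((sv_j+\rho_jv)z\big)\,\eta(v)\,dv.$$
Lemma 9 applies to $w_{j,s_j}$ for every sequence $s_j$. Integrating over $s$, we find that $(w_{j,1/4}-w_{j,0})/\rho_j$ tends weakly to $0$. But near $z_\infty$ this function is at least $\frac15-\frac6{100}-o(1)$. This contradiction proves (H). The second assertion follows from Lemma 7. ∎

## 5. Poles

**Proposition 2.** *A meromorphic solution of (1) becomes holomorphic after multiplication by a non-zero polynomial.*

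*Proof.* Let $\mathcal D$ be the set of irreducible components of the polar set. By (1), $\mathcal D$ and $\mathcal D\gamma$ differ by finitely many algebraic hypersurfaces. We must show that $\mathcal D$ is a finite set of algebraic hypersurfaces.

*Components which are not $N$-invariant.* By Proposition 1, the $\Gamma$-orbit of such a component is not contained in $\mathcal D$. As $\Gamma$ is finitely generated, these components lie in finitely many orbits of algebraic hypersurfaces.

Suppose the orbit of one of them meets $\mathcal D$ in an infinite set. Since $\mathbb C[G]$ is factorial, this component is the zero set of an irreducible polynomial $h$. Let $E$ be the span of the right translates of $h$. We obtain an infinite set $\mathcal Y\subset\Gamma[h]\subset\mathbb P(E)$.

Each $\gamma$ preserves $\mathcal Y$ up to finitely many points. So the smallest Zariski closure of a cofinite subset of $\mathcal Y$ is $\Gamma$-invariant. It follows that $\mathcal Y$ is Zariski-dense in $G[h]$.

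The family $\mathcal D$ is locally finite. By Hurwitz' theorem, an accumulation point of $\mathcal Y$ is a polynomial without zeros. So it is the class $[1]$ of the constants.

Since $N$ acts non-trivially on $E$, some $\gamma\in\Gamma$ has an eigenvalue of modulus $\ne1$ on $E$. Its determinant is $1$. Hence the sums $E_\le$ and $E_\ge$ of the generalized eigenspaces with moduli $\le1$ and $\ge1$ are both proper subspaces.

Let $y\in\mathcal Y$ lie outside $\mathbb P(E_\le)\cup\mathbb P(E_\ge)$. Its $\langle\gamma\rangle$-orbit is infinite and does not accumulate at $[1]$. So it meets $\mathcal Y$ in a finite set, and contains a point of the finite set $\mathcal Y\setminus\gamma\mathcal Y$. Hence there are only finitely many such $y$. This is absurd, because $G[h]$ is irreducible, has positive dimension, and spans $E$.

*Components which are $N$-invariant.* These descend to $G/N$, so we may assume $N=\{1\}$. Take $H$ and $S$ from Lemma 3. Let $\mathcal E$ be the finite set of $D\in\mathcal D$ with $Ds\notin\mathcal D$ for some $s\in S$. Its members are algebraic.

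By local finiteness, only finitely many $D\in\mathcal D$ are moved into $\mathcal E$ by an element of the compact set of Lemma 3. These are algebraic too. Any other $D$ stays in $\mathcal D$ under all words of that lemma. Then $Dx$ lies in the polar set for all $x\in H$ near $1$. So $D$ is tangent to $\mathfrak h+i\mathfrak h=\mathfrak g$, which is impossible. ∎

In the next two sections, $F$ is a holomorphic solution of (1) and $f\not\equiv0$ is one of its components. By Cramer's rule, any $p+1$ translates satisfy a non-trivial relation
$$\sum_{i=0}^pP_i\,R_{\gamma_i}f=0,\qquad\deg P_i\le C\max_i|\gamma_i|,\tag{5}$$
where the $P_i$ are polynomials and $|\gamma|$ is the word length.

## 6. Expanding directions

We now show that $f$ is a polynomial on each leaf. With the notation of Lemma 1, put $m(r)=\log\max_{N[r]G[0]}|f|$. The function $\log\max_{N[r]G[s]}|f|$ is convex in $(r,s)$. Therefore, for each compact $K'\subset G$,
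$$\log\max_{N[r]K'}|f|\le m(2r)+C(K').\tag{6}$$

**Lemma 10.** *We have $m(r)\le C(1+r^2)$.*

*Proof.* Take $K\ni1$ as in (H), and put $\Phi(x)=\log\max_{xK}|F|$. Let $B_\varepsilon$ be the closed $\varepsilon$-ball about $1$ in $G$.

For a fixed polynomial $Q\ne0$ and $z\in K$, the mean of $\log|Q(x\,\cdot)|$ on a coordinate ball of radius $c\varepsilon$ about $z$ is at least $-C\log(2\|x\|/\varepsilon)$. This follows from (B) and the convexity of such means in $\log\varepsilon$.

Apply this to the denominators of the matrices $M_s$, $s\in S$, and use the mean value inequality for $\log|R_sF|$. Then (H) yields, for $b$ in any fixed compact subset of $N$, all $x\in G$ and all $\varepsilon\le1$,
$$\Phi(xb)\le\max_{y\in B_\varepsilon}\Phi(xy)+C\log(2\|x\|/\varepsilon).$$

By Lemma 1 there is a compact $E\subset N$ with $N[r]G[0]\subset G[0]E^r$ for all integers $r\ge1$. For $0\le l\le r$, let $\Phi_l$ be the maximum of $\Phi$ on $G[0]E^lB_{1-l/r}$. Writing $by=y(y^{-1}by)$ and taking $\varepsilon=1/r$, we get $\Phi_l\le\Phi_{l-1}+Cr$. Thus $m(r)\le\Phi_r\le Cr^2$. ∎

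The connected group $\tilde G=\{(a,g)\in J\times G:aN=gN\}$ acts on $N$ from the right by $n\cdot(a,g)=a^{-1}ng$. We write $v^\phi(n)=v(n\cdot\phi)$. This operation preserves $\mathcal L_\lambda(N)$. The preimage $\tilde\Gamma$ of $\Gamma$ is Zariski-dense in $\tilde G$ and lies in $A\times\Gamma$.

Fix an open ball $B$ about $1$ in $N$, with Haar measure of mass one. We regard $\partial v$ as a function with values in $\mathfrak n^*$, using left-invariant vector fields.

**Lemma 11.** *Let $\gamma\in\Gamma$, and let $\mathfrak e\subset\mathfrak n$ be a subspace on which $\mathrm{Ad}(\gamma)^{-k}\to0$ as $k\to\infty$. Given $\lambda,\varepsilon>0$, there is a finitely supported probability measure $\mathbf p$ on $\tilde\Gamma$ such that*
$$\sum_\phi\mathbf p(\phi)\int_B\min\big(1,\|\partial v^\phi|_{\mathfrak e}\|\big)\,dn<\varepsilon\qquad\text{for all }v\in\mathcal L_\lambda(N).$$

*Proof.* Lift $\gamma$ to $\tilde\gamma\in\tilde\Gamma$. The functions $w_k(x)=\max_{n\in\bar B}v(n\cdot\tilde\gamma^kx)$ lie in a class $\mathcal L=\mathcal L_{\lambda'}(\tilde G)$ independent of $k$ and $v$.

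Let $\tilde B_\rho$ be closed balls about $1$ in exponential coordinates of $\tilde G$. For $w\in\mathcal L$ put
$$\ell_\rho(w,\phi)=\Big(\max_{\tilde B_1\phi}w-\max_{\tilde B_\rho\phi}w\Big)\Big/|\log\rho|.$$
This is continuous in $w$. As $\rho\to0$ it decreases to the Lelong number $\ell(w,\phi)$.

The Lelong number is affine and upper semicontinuous on the compact convex set $\mathcal L/\mathbb R$. By (B), $\inf_{\phi\in\tilde\Gamma}\ell(w,\phi)=0$ for each $w$. Given $\varepsilon'>0$, the minimax theorem provides a finitely supported probability measure $\mathbf q$ on $\tilde\Gamma$ with $\sum\mathbf q(\phi)\ell(w,\phi)<\varepsilon'$ for all $w\in\mathcal L$. By compactness the same holds for $\ell_\rho$ once $\rho$ is small.

Put $v'=v^{\tilde\gamma^k\phi}$, normalized by $\max_{\bar B}v'=0$. Define
$$\sigma(R)=\max\{v'(n\exp\xi):n\in\bar B,\ \xi\in\mathfrak e,\ |\xi|\le R\}.$$
For large $k$, conjugation by $\tilde\gamma^{-k}$ moves $(1,\exp\xi)$ into $\tilde B_1$ whenever $\xi\in\mathfrak e$ and $|\xi|\le e^{ck}$. With the same normalization of $w_k$, this gives $\sigma(e^{ck})\le\max_{\tilde B_1\phi}w_k$.

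For $\rho=e^{-Ck}$ we have $\tilde\gamma^k\tilde B_\rho\tilde\gamma^{-k}\subset\tilde B_1$. So (B) gives $\max_{\tilde B_\rho\phi}w_k\le C$. It also gives $0\le\sigma(1)\le C$. Since $\sigma$ is convex in $\log R$,
$$\sigma(R)\le C+C\big(1/k+\ell_\rho(w_k,\phi)\big)\log R\qquad(1\le R\le e^{ck}).$$

Consider any sequence of data with $k\to\infty$ and $\ell_\rho(w_k,\phi)\to0$. Each limit of the functions $v'$ is bounded above on $B\exp\mathfrak e$. It is therefore constant on $n\exp\mathfrak e$ for $n\in B$. By (A), $\partial v'|_{\mathfrak e}\to0$ in $L^1(B)$.

By Markov's inequality, the image of $\mathbf q$ under $\phi\mapsto\tilde\gamma^k\phi$ has the required property when $\varepsilon'$ is small and $k$ is large. ∎

**Proposition 3.** *The restrictions of $f$ to the leaves are polynomials of bounded degree.*

*Proof.* By (6) and Lemma 1, this holds if $m(r)=O(r)$. Otherwise $m(r)/r\to\infty$ by convexity. By Lemma 10, $m(r)/r^3\to0$. So there are $r_j\to\infty$ with $m(sr_j)\le s^3m(r_j)$ for all $s\ge1$. Put $\nu_j=m(r_j)/r_j\to\infty$. We pass to subsequences freely.

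*Step 1: choice of base points.* Let $k$ be the number of cocharacters in Lemma 1. By convexity, one of them or its inverse, say $\tau$, satisfies
$$\log|f(b_j\tau(t_j)g_j)|\ge m(r_j),\qquad|t_j|=e^{kr_j},$$
with bounded $b_j\in N$ and $g_j\in G$. After conjugating the Levi decomposition, $\tau$ takes values in a simple factor $L$ of $L_1$. Let $\theta\in\mathfrak l$ be its tangent vector. Consider
$$U_j(\zeta,g)=m(r_j)^{-1}\log|f(b_j\tau(e^{r_j\zeta})g)|,\qquad|\mathrm{Re}\,\zeta|<k+2.$$

By (6) and (A), these functions converge to a psh function which is bounded above. The limit is therefore independent of $g$. It is independent of $\mathrm{Im}\,\zeta$ because $U_j$ has period $2\pi i/r_j$. Thus it equals $h(\mathrm{Re}\,\zeta)$ with $h$ convex.

We have $h(k)\ge1$, and convexity of $m$ gives $h(0)\le0$. Hence $h'\ge1/k$ on $(k,k+1)$. The first derivatives converge in $L^1_{loc}$. By Fubini's theorem we can fix $\zeta$ so that $x_j=b_j\tau(e^{r_j\zeta})\in N$ satisfies
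$$\nu_j^{-1}\frac d{dt}\Big|_{t=0}\log f(x_j\exp(t\theta)g)\longrightarrow\kappa>0\quad\text{in }L^1_{loc}(G).\tag{7}$$

*Step 2: compactness.* For $b\in J$ put $v_{j,b}(n)=\nu_j^{-1}\log|f(x_jbn)|$. For almost all $b$ we have $f\not\equiv0$ on $bN$. Fix such a $b$.

Since $\log\|x_j\|=O(r_j)$, there is a constant $C_1$, independent of $b$, such that $x_jbN[C_1r_j]$ eventually contains a fixed point where $f\ne0$. So the convex function $r\mapsto\max_{N[r]}v_{j,b}$ is at least $-o(1)$ at $r=C_1r_j$. By (6) it is eventually at most $C_2r_j$ at $r=(C_1+1)r_j$, with $C_2$ independent of $b$.

Its slope on $[0,C_1r_j]$ is thus eventually at most $C_2+1$. Consequently $(v_{j,b})_j$ is relatively compact modulo constants, and all its limits lie in a class $\mathcal L_\lambda(N)$ independent of $b$.

*Step 3: choice of translates.* Let $\mathfrak i\subset\mathfrak n$ be the ideal of $\mathfrak g$ generated by $\mathfrak l$, and $d=\dim\mathfrak i$. Take $\gamma\in\Gamma$ whose image in $L$ has an eigenvalue of modulus $>1$ on $\mathfrak l$. Let $\mathfrak e\subset\mathfrak i$ be the sum of the generalized eigenspaces of $\mathrm{Ad}\,\gamma$ with moduli $>1$. It has non-zero image in $\mathfrak l$, so it generates $\mathfrak i$ as a $G$-module.

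By Zariski density we can choose $\Gamma$-conjugates $\mathfrak e_1,\dots,\mathfrak e_{(p+1)d}$ of $\mathfrak e$, none of which lies in a proper subspace of $\mathfrak i$ spanned by earlier ones. Then any $d$ of them span $\mathfrak i$. Hence there is $\varepsilon_0\in(0,1)$ such that, for $\mu\in\mathfrak n^*$ and $n\in\bar B$,
$$\mu(\mathrm{Ad}(n)^{-1}\theta)=\kappa\ \Longrightarrow\ \|\mu|_{\mathfrak e_l}\|\le\varepsilon_0\text{ for fewer than $d$ indices }l.\tag{8}$$

Apply Lemma 11 to each $\mathfrak e_l$, with a very small $\varepsilon$, to obtain measures $\mathbf p_l$. Now choose independently at random:

- $\phi_l=(a_l,\gamma_l)$ with law $\mathbf p_l$;
- $y$ uniformly in a ball of $J$, and $n$ uniformly in $B$;
- $a$ uniformly in a compact Følner set of $A$, so large that each $aa_l$ has the law of $a$ up to $\varepsilon$ in total variation.

Put $g=yan$. Its law is absolutely continuous on $G$. Define $\mu_{j,l}\in\mathfrak n^*$ by
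$$\mu_{j,l}(\xi)=\nu_j^{-1}\,\frac{\xi R_{\gamma_l}f}{R_{\gamma_l}f}(x_jg).$$
Then $\mu_{j,l}=2\,\partial\big(v_{j,yaa_l}^{\phi_l}\big)(n)$. Step 2, (A), Lemma 11 and Fatou's lemma show that the expectation of $\min(1,\|\mu_{j,l}|_{\mathfrak e_l}\|)$ is at most $4\varepsilon$ for large $j$. So, for $\varepsilon$ small enough, with probability at least $3/4$ we have
$$\|\mu_{j,l}|_{\mathfrak e_l}\|\le\varepsilon_0\quad\text{for all }l.$$
Since $ya$ commutes with $\tau$, (7) gives $\mu_{j,l}(\mathrm{Ad}(n)^{-1}\theta)\to\kappa$ in probability.

*Step 4: local limits.* By Step 2 and Lemma 4, there is a $T$ such that the following holds with probability at least $3/4$ for large $j$. On the ball of radius $\nu_j^{-3/4}$ about $x_jg$ in its leaf, all $\log R_{\gamma_l}f$ have first and second derivatives at most $T\nu_j$.

The $\gamma_l$ range over a finite set. We fix one relation (5) for each $(p+1)$-tuple from this set. For each non-zero coefficient $P$, the normalized polynomials $P(x_j\,\cdot)$ converge along a subsequence to a non-zero polynomial. So for almost every $g$,
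$$P(x_jg\exp(\xi/\nu_j))/P(x_jg)\to1,$$
locally uniformly in $\xi\in\mathfrak n$.

We can therefore select outcomes of the random choices, one for each $j$, along which all these properties hold, the $\gamma_l$ are fixed, $n$ converges, and $\mu_{j,l}\to\mu_l$. Then
$$\frac{R_{\gamma_l}f(x_jg\exp(\xi/\nu_j))}{R_{\gamma_l}f(x_jg)}\longrightarrow e^{\mu_l(\xi)}.$$

By (8), at least $p+1$ of the $\mu_l$ are distinct. Divide the relation (5) for the corresponding translates by its largest term at $x_jg$, and pass to the limit. We obtain a non-trivial linear relation with constant coefficients between distinct exponentials. This is a contradiction. ∎

## 7. Groups without expanding directions

**Proposition 4.** *If $N=\{1\}$, then $f$ is a polynomial.*

*Proof.* Put $\mu_g(X)=(Xf/f)(g)$ for left-invariant $X\in\mathfrak g$, and $I(B)=\int_B|\mu_g|\,dg$. Suppose first that $I$ is bounded on the unit balls. The Poincaré and mean value inequalities give $\log|f(g)|\le C(1+d(1,g))$. By Lemma 1, $f$ has polynomial growth, and we are done.

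Otherwise we use Borel's growth argument. Start with a unit ball on which $I$ is large. Increase its radius by $(\log I)^{-2}$, and repeat as long as this more than doubles $I$. The increments are summable, so the process stops. Cover the last ball before the final increase by small balls. For arbitrarily large $\nu$ we obtain a ball $B$ of radius comparable to $(\log\nu)^{-2}$ with
$$I(B)\ge\nu^{1-o(1)},\qquad I(4B)\le\nu.\tag{9}$$
Fix $\varepsilon\le1/10$, to be chosen below, and put $\rho=\nu^{-1/2-\varepsilon}$. The exponents $c_1,c_2,c_3>0$ below do not depend on $\varepsilon$.

*Step 1: good points.* By Lemma 3, the unit ball of $\mathfrak h$ has a $\nu^{-c_1}$-net $\Sigma$ of size $O(\nu^{c_1\dim H})$ such that each $\exp\rho y$, $y\in\Sigma$, lies in $\Gamma$ and has word length $\nu^{o(1)}$. Fix a relation (5) for each $(p+1)$-tuple of these elements. If $c_1\le1/4$ is small enough, at most $\nu^{1/20}$ non-zero coefficients $P$ occur. All have degree $\nu^{o(1)}$.

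Apply Lemma 4 to $f$ with $T=\nu^\varepsilon$. Using (B), apply it also to each $P$ with $T=\nu^{1/5}$. Rescaling $B$ only costs factors $\nu^{o(1)}$. For $g\in B$ outside a set of measure $\nu^{-\varepsilon/2+o(1)}$, we get on the ball $B(g,C\rho)$:

- the first two derivatives of $\log f$ are at most $\nu^{1+\varepsilon+o(1)}$;
- $P/P(g)=1+O(\nu^{-1/4})$ for every $P$.

*Step 2: a small determinant.* Fix such a point $g$ and write $\mu=\mu_g$. The holomorphic function
$$k(x,y)=e^{-\rho\mu(x+y)}\,f(g\exp\rho x\,\exp\rho y)/f(g)$$
is uniformly bounded for $x,y\in\mathfrak g$ with $|x|,|y|\le2$. Put $\Delta=\det\big(k(x_a,y_b)\big)_{0\le a,b\le p}$.

When all $y_b$ lie in $\Sigma$, the relations (5) give $\Delta=O(\nu^{-1/4})$. Hence $\Delta=O(\nu^{-c_1})$ for all $y_b$ in the unit ball of $\mathfrak h$. Since $\mathfrak h+i\mathfrak h=\mathfrak g$, the two-constants theorem gives $\Delta=O(\nu^{-c_2})$ on a fixed complex neighbourhood of $0$.

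Fix $X_1,X_2\in\mathfrak g$ and let $X_3=[X_1,X_2]$. The operators $Y_i=\rho(X_i-\mu(X_i))$ satisfy
$$[Y_1,Y_2]=\rho Y_3+t,\qquad t=\rho^2\mu(X_3)=O(1).$$
For a word $w$ in $1,2,3$, let $Y_w$ be the corresponding product, and put $m_w=(Y_wf)(g)/f(g)$.

In the coordinate $x$, after conjugation by $e^{\rho\mu(x)}$, each $Y_i$ has bounded holomorphic coefficients, because $\rho^2\mu=O(1)$. The number $m_{ww'}$ is obtained by applying such operators to $k$ in $x$ and in $y$ and evaluating at $0$. Thus, for fixed words:

- $m_w=O(1)$;
- every $(p+1)$-minor of the matrix $(m_{ww'})$ is $O(\nu^{-c_2})$;
- $m_{w12w'}-m_{w21w'}-t\,m_{ww'}=\rho\,m_{w3w'}=O(\rho)$.

*Step 3: the trace of a commutator.* Regard $t$ and the $m_w$, for words in $1,2$, as indeterminates over $\mathbb Q$, with $m_\emptyset=1$. Let $\mathcal I$ be the ideal generated by the $(p+1)$-minors and the expressions $m_{w12w'}-m_{w21w'}-t\,m_{ww'}$.

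At any zero of $\mathcal I$ over a field, the columns $c_{w'}=(m_{ww'})_w$ span a non-zero space of dimension at most $p$. The shift $(S_ic)(w)=c(wi)$ sends $c_{w'}$ to $c_{iw'}$. On this space $[S_1,S_2]=t\cdot\mathrm{id}$, and taking the trace gives $t=0$.

So $t$ lies in every prime ideal containing $\mathcal I$. Hence $t^l\in\mathcal I$ for some $l$ depending only on $p$. This is an identity involving finitely many words. Substituting the estimates of Step 2 gives $t=O(\nu^{-c_3})$.

Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, we conclude that $|\mu_g|\le C\nu^{1+2\varepsilon-c_3}$ at all good points. Choose $\varepsilon<c_3/2$. On the exceptional set, use Hölder's inequality and the $L^q$ bound of Lemma 4. Altogether $I(B)\le\nu^{1-c}$, contrary to (9). ∎

## 8. Proof of the theorems

*Proof of Theorem 1.* (a)⇒(b). The universal covering of $G$ is finite and algebraic, so we may assume $G$ simply connected. Since $G=G'$, the group $\Gamma$ contains a finitely generated Zariski-dense subgroup [16, Lemma 10]. Thus the assumptions of Section 2 hold. By Propositions 2 and 3 we may assume that the holonomic function $f$ is holomorphic, and polynomial of bounded degree on the leaves.

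The Levi decomposition provides an algebraic section $s:G/N\to G$. Write
$$f(ns(y))=\sum_{i=1}^qh_i(n)\varphi_i(y),$$
with linearly independent polynomials $h_i$ on $N$ and holomorphic functions $\varphi_i$ on $G/N$. Choose $n_1,\dots,n_q\in N$ with $\det(h_i(n_l))\ne0$. By Cramer's rule, each $\varphi_i$ is a $\mathbb C(G)$-linear combination of the left translates $f(n_l\,\cdot)$. These translates are holonomic, and hence so is $\varphi_i$.

Fixing a generic $n$ in a relation between translates of $\varphi_i$ shows that $\varphi_i$ is holonomic on $G/N$. Propositions 2 and 4, applied to $G/N$, show that it is rational. So $f$ is rational.

(b)⇒(c). The components of an invariant section in a rational frame satisfy a system (1). They are therefore rational. A section which is both rational and holomorphic is algebraic.

(c)⇒(a). If $G\ne G'$, there is a surjective morphism $\chi$ from $G$ to $\mathbb C$ or to $\mathbb C^*$. In the first case take $\Gamma=\chi^{-1}(\mathbb Z)$ and the invariant function $e^{2\pi i\chi}$, as in [16].

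In the second case take $\Gamma=\chi^{-1}(4^{\mathbb Z})$ and $\vartheta(z)=\sum_{k\in\mathbb Z}2^{-k^2}z^k$. Since $\vartheta(4z)=2z\,\vartheta(z)$, the transcendental function $\vartheta\circ\chi$ is an invariant section for an algebraic $\Gamma$-action on the trivial line bundle. ∎

*Proof of Theorem 2.* The derived subgroups of $\Gamma$ are Zariski-dense in those of $G$. So $\Gamma\cap P$ contains a countable Zariski-dense subgroup $\Gamma_0$ of the perfect group $P$.

Let $f$ be holonomic, with span of dimension $p$. Choose a non-trivial relation for each $(p+1)$-tuple of $\Gamma_0$-translates. For almost every $g$, these countably many relations restrict non-trivially to $gP$. Then $x\mapsto f(gx)$ is holonomic on $P$, and it is rational by Theorem 1.

Now assume (i) and let $f\in\mathcal O(G)^\Gamma$. Its restrictions to the cosets of $P$ are rational and $\Gamma_0$-invariant, hence constant. So $f$ descends to the solvable group $G/P$, whose abelianization is $G/G'$. For solvable groups (i) implies (ii) by [16, Theorem 1]. Thus $f$ is constant. If (i) fails, the function $e^{2\pi i\chi}$ above shows that (ii) fails. ∎

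For $G\ne G'$, we do not determine the holonomic functions on the solvable group $G/P$.

## 9. Margulis' example

Let $\gamma_1,\gamma_2$ be affine transformations generating one of Margulis' free groups [11], which act freely and properly on $\mathbb R^3$. Lifts of them generate a Zariski-dense subgroup $\Gamma$ of the perfect group $G=SL_2(\mathbb C)\ltimes\mathbb C^3$; see [16]. By Theorem 1, every meromorphic function on $G/\Gamma$ is constant. This settles the case singled out in [16].

More generally, let $F$ be a vector of meromorphic functions on $\mathbb C^3$ with
$$F(\gamma_1z)=M_1(z)F(z),\qquad F(\gamma_2z)=M_2(z)F(z),$$
where $M_1,M_2$ are arbitrary invertible matrices of rational functions. Pulling back by $g\mapsto g^{-1}\cdot0$ and applying Theorem 1 shows that $F$ is rational.

No single equation has this effect. A non-trivial $\gamma\in\Gamma$ has no fixed point, so there is a linear form $l$ with $l(\gamma z)=l(z)+1$. Then $e^{2\pi il}$ is a transcendental function invariant under $\gamma$.
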